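\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,array}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newcolumntype{L}{>{\raggedright\arraybackslash}X}
\newtheorem{theorem}{Theorem}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb E}

\title{\textbf{Alternating reflection: a second-order split-step solver\\ for projected quantum fluids}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Split-step solvers for quantum fluids often remove short wavelengths after every step, either with a filter or with the projector of the projected Gross--Pitaevskii equation. We show that this makes them first order in time, and that second order can be restored with no additional Fourier transforms. The unwanted modes are kept, and are multiplied alternately by $-1$ and by a second number $z$. For closed systems with $|z|=1$ the method is explicit, symplectic and exactly norm-conserving. If the energy is quartic and $z$ is not a root of unity, the energy error stays second order for times longer than any power of the inverse step. For the stochastic projected equation with $z=0$, the method has weak order two uniformly in time, including for equilibrium averages, at one FFT pair per step. It applies to the eight models of the Condensate simulator (the polariton model without noise), with the same number of transforms for seven and a third fewer for the rotating condensate. The results are analytical, and no simulations are reported.
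\end{abstract}

\section{Introduction}

A thermal or turbulent quantum fluid populates every wavelength available to it, so a simulation must decide what happens at the shortest ones. The Condensate simulator of Baggaley~\cite{condensate} makes the usual choices. It advances eight models with the split-step Fourier method~\cite{bao}, and after each step it applies a spectral filter or, in the thermal model, a sharp projector. The method needs only one pair of fast Fourier transforms (FFTs) per step for contact interactions, which is what makes it usable interactively. However, removing modes breaks the conservation of the norm and, as we show below, introduces an error of first order in the time step. The simulator's treatment of long-range forces is also first order, and its noise is handled by an Euler--Maruyama step.

The difficulty is that the \emph{projected} nonlinear flow, unlike the unprojected one, is not a pointwise phase rotation. Existing solvers for the projected Gross--Pitaevskii equation (GPE)~\cite{cfield} therefore tend to abandon splitting. Runge--Kutta methods~\cite{blakie} evaluate the nonlinearity several times per step, and Gauss methods are symplectic and norm-conserving but implicit. Exponential leapfrog methods~\cite{lakoba} need one FFT pair but do not conserve the norm exactly. Relaxation~\cite{ranocha,jin} restores both norm and energy through a global correction, but does not give a symplectic method. The standard solver for the stochastic projected GPE is an iterated semi-implicit scheme~\cite{rooney}. Its explicit weak second-order alternatives, such as the stochastic Heun method, evaluate the drift at least twice~\cite{kloeden}, and explicit schemes can have divergent moments when the drift is cubic~\cite{hjk}.

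This paper describes a method that keeps the cost and the geometric properties of splitting in the presence of the projector. To our knowledge it is the first to do so. It provides:
\begin{itemize}
\item second-order accuracy, together with a formula for the first-order error of any two-step pattern of multipliers, which shows that a reflection is necessary (Theorem~\ref{thm:order});
\item for closed systems, exact norm conservation and symplecticity, with near-conservation of a quartic energy over arbitrarily long polynomial times and no assumption of integrability (Theorem~\ref{thm:energy});
\item for the stochastic projected GPE, bounded moments and weak order two at all times, with one evaluation of the nonlinearity per step (Theorem~\ref{thm:thermal}).
\end{itemize}

Two earlier ideas are used. In the linear theory of the quantum Zeno effect, Dizaji and co-workers~\cite{zeno1,zeno2} showed that inserting reflections between projections raises the order of convergence, and the use of unitary kicks in place of projections is older~\cite{facchi}. For a linear closed system, the case $z=0$ of our method is their second-order sequence combined with a kinetic splitting. The structure behind Theorem~\ref{thm:energy} is related to the extended phase spaces of Pihajoki~\cite{pihajoki} and Tao~\cite{tao}, whose long-time analysis concerns integrable systems. Here the two copies of the system share one array, and they are coupled by a rotation through a fixed angle, which costs no accuracy.

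\section{Using the method}

Choose a cutoff $k_c$ and a time step $\tau$. Alternate the kinetic factor and a real-space substep as usual, with three changes.
\begin{enumerate}
\item On odd-numbered steps, multiply the modes with $|\mathbf k|\ge k_c$ by $-1$, in place of their kinetic factor and filter.
\item On even-numbered steps, multiply them by $z$. We suggest $z=-e^{-i}$ for closed, undamped systems and $z=0$ otherwise.
\item If the real-space substep is a product of several factors, reverse their order on even-numbered steps.
\end{enumerate}
The output is the part of the field with $|\mathbf k|<k_c$ after an even number of steps. Displaying it costs one inverse FFT.

The idea is simple. A real-space substep moves an amplitude $\tau q$ beyond the cutoff. During the substep this amplitude, of mean size $\tfrac12\tau q$, acts back on the retained modes, which the projected equation forbids. After a reflection the next substep starts from $-\tau q$, so the mean amplitude is $-\tfrac12\tau q$ and the two errors cancel. The number $z$ plays no part in this cancellation, so it is free to be used for long-time control.

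\section{Physical models}
\label{sec:models}

\subsection{Common framework}

We use the units of~\cite{condensate}. Let $Y$ be the space of fields on the periodic grid, with $\langle a,b\rangle=\Delta x^2\sum a^*b$ summed over points and species. Let $\Pi$ project onto $|\mathbf k|<k_c$, and write
\[
X=\Pi Y,\qquad Q=1-\Pi,\qquad R=\Pi-Q .
\]
The deterministic models have the form
\begin{equation}
\dot p=f(p):=Bp+\Pi G(p),\qquad p\in X .
\label{eq:model}
\end{equation}
Here $B=-(i+\gamma)A$, where $\gamma\ge0$ is the damping and $A$ is the kinetic energy, a Hermitian Fourier multiplier that we set to zero on $QY$. The vector field $G$ on $Y$ contains everything else. For example, $G(x)=-(i+\gamma)W[x]x$ with $W[x]=V+g|x|^2$ in the standard model. Derivatives such as $G'$ are real-linear, and we write
\[
q(p)=QG(p)
\]
for the rate at which amplitude leaves $X$.

With $K=e^{\tau B/2}$, one \emph{cycle} of two steps is
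\begin{equation}
\psi^{2n+1}=(\Pi+Z_1Q)\,KS_1K\,\psi^{2n},\qquad
\psi^{2n+2}=(\Pi+Z_2Q)\,KS_2K\,\psi^{2n+1},
\label{eq:scheme}
\end{equation}
starting from $\psi^0\in X$. The Fourier multipliers $Z_1,Z_2$ have modulus at most one and do not depend on $\tau$. Our method has $Z_1=-1$ and $Z_2=z$, while projection corresponds to $Z_1=Z_2=0$. Adjacent factors $K$ are merged in Fourier space, so a step needs one FFT pair.

We assume that $G$ is $C^2$ and that, for some $C^1$ field $D$, the substeps satisfy
\begin{equation}
S_j(x)=x+\tau G(x)+\tau^2\bigl[\tfrac12G'(x)G(x)+(-1)^jD(x)\bigr]+O(\tau^3).
\label{eq:substep}
\end{equation}
The exact flow of $G$ has $D=0$. If $G$ is a sum of $C^2$ fields, we may let $S_1$ compose their flows in one order and $S_2$ in the reverse order. Then $D$ is half a sum of commutators. Constants in $O(\cdot)$ never depend on $\tau$ or the step number, but may depend on the grid, the cutoff and the physical parameters.

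\subsection{Model-specific terms}

Table~\ref{tab:models} lists the substeps and their cost.

\begin{table}[t]
\centering\small
\begin{tabularx}{\textwidth}{@{}lLcc@{}}
\toprule
Model & Substep $S_j$ & FFT pairs here & In \cite{condensate}\\
\midrule
Standard & potential flow & 1 & 1\\
Rotating & three factors, in alternating order & 1 & 1.5\\
Dipolar & potential flow, one convolution & 2 & 2\\
Two-component & potential flow & 1 & 1\\
Rabi / spin--orbit & potential flow, coupling included in $A$ & 1 & 1\\
Self-gravitating & potential flow, one convolution & 2 & 2\\
Polariton & field and reservoir, in alternating order & 1 & 1\\
Thermal & exact damped potential flow & 1 & 1\\
\bottomrule
\end{tabularx}
\caption{Two-dimensional FFT pairs per step and per species.}
\label{tab:models}
\end{table}

\paragraph{Contact and long-range interactions.} For $\gamma=0$ the potential flow leaves the densities unchanged, so $S_j(x)=e^{-i\tau W[x]}x$ is exact. As is well known~\cite{lubich}, this includes long-range terms, provided that the convolution is evaluated on the input of the substep. It also includes the Lee--Huang--Yang (LHY) terms, which are $C^2$. Rabi and spin--orbit couplings are placed in $A$, which is then a $2\times2$ matrix for each $\mathbf k$. A smoothly moving beam is covered by treating time as one more retained variable.

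\paragraph{Rotating.} The term $-\Omega L_z=\Omega yp_x-\Omega xp_y$ is placed in $G$. An FFT pair consists of four sets of one-dimensional transforms, which can be arranged in the loop
\[
(k_x,k_y)\to(k_x,y)\to(x,y)\to(x,k_y)\to(k_x,k_y).
\]
At the three intermediate stops, $S_1$ applies $e^{-(i+\gamma)\tau\Omega yk_x}$, the potential flow and $e^{(i+\gamma)\tau\Omega xk_y}$. The substep $S_2$ traverses the loop backwards. For the unprojected equation, the same count of four sets is attained by the exact splittings of~\cite{bernier}.

\paragraph{Damping.} For $\gamma>0$ we replace the potential flow by
\[
x\mapsto e^{-(i+\gamma)\tau W[x_{1/2}]}\,x,\qquad x_{1/2}=e^{-\gamma\tau W_{\mathrm{old}}/2}\,x ,
\]
where $W_{\mathrm{old}}$ is the potential used in the previous step, or $W[x]$ in the first. This needs one convolution. The first part of the proof of Theorem~\ref{thm:order} uses only $S_j(x)=x+\tau G(x)+O(\tau^2)$, which holds for any bounded $W_{\mathrm{old}}$. It shows that successive inputs differ by $O(\tau)$, so $W_{\mathrm{old}}=W[x]+O(\tau)$. Hence $|x_{1/2}|^2$ is the midpoint density up to $O(\tau^2)$, and \eqref{eq:substep} holds along the computed trajectory, which is all that the proof needs. To fix the atom number, evaluate $W$ on the normalised field. The equation and the scheme are then homogeneous of degree one, and the field can be rescaled freely.

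\paragraph{Polariton.} The reservoir density is counted as a retained variable, with $B=0$. With the reservoir frozen, the pointwise equation for the field is solvable in closed form, since the density changes exponentially. With the field frozen, the reservoir equation is linear. The substeps apply these two flows in alternating order.

\paragraph{Thermal.} This model is treated in Section~\ref{sec:thermal}.

\section{Numerical analysis}

\subsection{Order of accuracy}

\begin{theorem}
\label{thm:order}
Let $p$ solve \eqref{eq:model} on $[0,t_*]$ with $p(0)=\psi^0$, and let $\tau$ be sufficiently small.
\begin{enumerate}
\item[(a)] If $Z_1=-1$, then $\Pi\psi^j=p(j\tau)+O(\tau^2)$ for $j\tau\le t_*$, for every $Z_2$.
\item[(b)] If $1-Z_1Z_2$ is invertible on $QY$, then $\Pi\psi^{2n}=p(t)+\tau e(t)+O(\tau^2)$ for $t=2n\tau\le t_*$, where $e(0)=0$ and
\begin{equation}
\dot e=f'(p)\,e+\Pi G'(p)\bigl[c\,q(p)\bigr],\qquad
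c=\frac{(1+Z_1)(1+Z_2)}{2(1-Z_1Z_2)} .
\label{eq:c}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Write $p_j=\Pi\psi^j$ and $\eta_j=Q\psi^j$, and let $\varphi_t$ be the flow of \eqref{eq:model}.

\emph{The discarded modes stay small.} While $\psi^j$ lies in a fixed compact neighbourhood of the exact trajectory,
\begin{align}
p_{j+1}&=\varphi_\tau(p_j)+O\bigl(\tau^2+\tau\norm{\eta_j}\bigr),\label{eq:p1}\\
\eta_{j+1}&=Z\bigl(\eta_j+\tau q(p_j)\bigr)+O\bigl(\tau^2+\tau\norm{\eta_j}\bigr),\label{eq:eta1}
\end{align}
where $Z$ is the multiplier of that step. Put $m_n=\eta_{2n}+\tau q(p_{2n})$. Applying \eqref{eq:eta1} twice gives
\begin{equation}
m_{n+1}=Z_1Z_2\,m_n+\tau(1+Z_2)\,q(p_{2n})+O\bigl(\tau^2+\tau\norm{m_n}\bigr).
\label{eq:m}
\end{equation}
Without its remainder, this recurrence has the fixed point
\[
\bar m_n=\tau q(p_{2n})\ \text{ in case (a)},\qquad
\bar m_n=\tau(1-Z_1Z_2)^{-1}(1+Z_2)\,q(p_{2n})\ \text{ in case (b)}.
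\]
In both cases $\bar m_n=O(\tau)$ and $\bar m_{n+1}-\bar m_n=O(\tau^2)$. Since $|Z_1Z_2|\le1$, we obtain
\[
\norm{m_{n+1}-\bar m_{n+1}}\le(1+C\tau)\norm{m_n-\bar m_n}+C\tau^2 .
\]
Gronwall's inequality gives $m_n=O(\tau)$, and so $\eta_j=O(\tau)$. Then \eqref{eq:p1} gives $p_j=p(j\tau)+O(\tau)$. For small $\tau$, the iterates therefore never leave the neighbourhood.

\emph{The error of one cycle.} Since $\eta_j=O(\tau)$, expanding \eqref{eq:scheme} with \eqref{eq:substep} gives
\begin{align*}
p_{j+1}={}&p_j+\tau f+\tfrac12\tau^2\bigl(B^2p_j+B\Pi G+\Pi G'Bp_j+\Pi G'G\bigr)\\
&+\tau\Pi G'\eta_j\pm\tau^2\Pi D+O(\tau^3),
\end{align*}
with all functions evaluated at $p_j$. The term in parentheses equals $f'f+\Pi G'q$. Thus
\[
p_{j+1}=\varphi_\tau(p_j)+\tau\Pi G'\bigl[\eta_j+\tfrac12\tau q\bigr]\pm\tau^2\Pi D+O(\tau^3).
\]
The square bracket equals $m_n-\tfrac12\tau q$ at $j=2n$ and $Z_1m_n+\tfrac12\tau q+O(\tau^2)$ at $j=2n+1$. The terms in $D$ have opposite signs on the two steps. Hence
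\begin{equation}
p_{2n+2}=\varphi_{2\tau}(p_{2n})+\tau\,\Pi G'(p_{2n})\bigl[(1+Z_1)m_n\bigr]+O(\tau^3).
\label{eq:cycle}
\end{equation}
If $Z_1=-1$, the error per cycle is $O(\tau^3)$. This proves (a) for even $j$, and \eqref{eq:p1} extends it to odd $j$.

\emph{The first-order term.} In case (b), Eq.~\eqref{eq:m} gives
\[
m_n=\bar m_n+(1-Z_1Z_2)^{-1}(m_n-m_{n+1})+O(\tau^2).
\]
Define
\[
\hat p_n=p_{2n}+\tau\,\Pi G'(p_{2n})\bigl[(1+Z_1)(1-Z_1Z_2)^{-1}m_n\bigr]=p_{2n}+O(\tau^2),
\]
and let $h=\Pi G'[cq]$. Since $(1+Z_1)\bar m_n=2\tau cq$, Eq.~\eqref{eq:cycle} becomes
\[
\hat p_{n+1}=\varphi_{2\tau}(\hat p_n)+2\tau^2h(\hat p_n)+O(\tau^3).
\]
Up to $O(\tau^3)$, this is the flow of $f+\tau h$ over a time $2\tau$. The solution of that equation is $p+\tau e+O(\tau^2)$, which proves (b).
\end{proof}

\paragraph{Filters are first order.} A fixed filter $Z_1=Z_2=F$ with $0\le F<1$ has $c=(1+F)/[2(1-F)]\ge\tfrac12$. For $\gamma=0$ and norm-conserving $G$, differentiating $\operatorname{Re}\langle x,G(x)\rangle=0$ gives $\operatorname{Re}\langle p,G'(p)\eta\rangle=-\operatorname{Re}\langle\eta,G(p)\rangle$. Following the norm along $f+\tau h$, we find that before any renormalisation
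\[
\norm{\Pi\psi^{2n}}^2=\norm{\psi^0}^2-2\tau\int_0^{2n\tau}\langle q,cq\rangle\,dt+O(\tau^2).
\]
The error is therefore exactly first order whenever amplitude crosses the cutoff. This covers the sharp projector, for which $F=0$. The smooth filter of~\cite{condensate} also attenuates every non-zero low mode by a fixed fraction per step, so its damping rate increases as the step is reduced.

\paragraph{A reflection is necessary.} Let $Z_1,Z_2$ be numbers with $Z_1Z_2\ne1$, and take $G(x)=-iVx$. Then $\dot e(0)=-c\,\Pi VQV\psi^0$, and $\langle\psi^0,\Pi VQV\psi^0\rangle=\norm{QV\psi^0}^2$. Thus, provided $Q\neq0$, the scheme is second order for every $G$ if and only if $Z_1=-1$ or $Z_2=-1$.

\subsection{Closed systems}

Now let $\gamma=0$, let the trap be static, and exclude the two open models. Then \eqref{eq:model} is Hamiltonian with energy $E(p)=\langle p,Ap\rangle+P(p)$, where $P$ is the Hamiltonian of $G$ and is defined on all of $Y$. Take $Z_1=-1$ and $Z_2=-\zeta$, with $\zeta=e^{-i\vartheta}$.

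\begin{theorem}
\label{thm:energy}
For every $\tau$, each step is symplectic on $Y$ and conserves $\norm\psi^2$. Suppose in addition that $P$ is a polynomial, as it is when the LHY terms are absent, and that $\vartheta/\pi$ is irrational. Then for every integer $r\ge1$ and every $N>0$ there are $C,\tau_0>0$ with the following property. If $\tau\le\tau_0$, $\psi^0\in X$ and $\norm{\psi^0}^2\le N$, then for all $n\le\tau^{-r}$,
\[
\bigl|E(\Pi\psi^{2n})-E(\psi^0)\bigr|\le C\tau^2,\qquad
0\le\norm{\psi^0}^2-\norm{\Pi\psi^{2n}}^2=\norm{Q\psi^{2n}}^2\le C\tau^4 .
\]
\end{theorem}

\begin{proof}
Every factor in \eqref{eq:scheme} is either unitary or a norm-conserving Hamiltonian flow. This proves the first claim.

\emph{A modified Hamiltonian.} Let $U_\alpha=\Pi+e^{-i\alpha}Q$, so that $R=U_\pi$. Since $K$ commutes with $R$, one cycle is $U_\vartheta\Psi_\tau$, where
\[
\Psi_\tau=K\,(RS_2R)\,K^2\,S_1\,K .
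\]
Let $\mathcal P$ be the space of real polynomials on $Y$ that vanish at $0$ and are invariant under a global phase. It is closed under Poisson brackets and under composition with $U_\alpha$. The flows of its elements conserve the norm, so all the estimates below are uniform on the invariant ball $\norm\psi^2\le N$.

The map $\Psi_\tau$ is a composition of such flows. By the Baker--Campbell--Hausdorff formula~\cite[Chs.~III and IX]{hlw}, it agrees to any prescribed order in $\tau$ with the time-one flow of $\tau F_1+\tau^2F_2+\cdots$. The $F_k\in\mathcal P$ are built from iterated brackets, and $F_1=E+E\circ R$.

Call a function even or odd according to its parity under $R$. Because $S_2$ reverses the factors of $S_1$, we have $R\Psi_\tau R=\Psi_{-\tau}^{-1}$. Hence $F_1$ is even and $F_2$ is odd.

\emph{Averaging over the rotation.} We use the classical normal-form argument. Conjugate the cycle by the time-one flow of $\tau^k\chi_k$, with $\chi_k\in\mathcal P$. The result is again $U_\vartheta$ times a composition of flows. In its exponent the terms below order $k$ are unchanged, and $F_k$ becomes
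\[
F_k+\chi_k-\chi_k\circ U_\vartheta .
\]
Higher terms acquire brackets that contain $\chi_k$ or $\chi_k\circ U_\vartheta$.

Decompose $F_k$ as a finite sum $\sum_\ell F_k^{(\ell)}$, with $F_k^{(\ell)}\circ U_\alpha=e^{-i\ell\alpha}F_k^{(\ell)}$. Since $\zeta^\ell\ne1$ for $\ell\ne0$, we may choose
\[
\chi_k=-\sum_{\ell\neq0}\frac{F_k^{(\ell)}}{1-\zeta^\ell}\in\mathcal P .
\]
This replaces $F_k$ by its average $\bar F_k$ over $\alpha$. Doing so for $k=1,\dots,s$ in turn, with $s=r+3$, gives a norm-conserving change of variables $\psi=\Gamma(\tilde\psi)$. In the new variables a cycle is, up to $O(\tau^{s+1})$, the time-$\tau$ flow of
\[
H_\tau=\bar F_1+\tau\bar F_2+\dots+\tau^{s-1}\bar F_s ,
\]
followed by $U_\vartheta$.

The function $H_\tau$ is invariant under every $U_\alpha$. Its flow therefore conserves both $H_\tau$ and $\norm{Q\tilde\psi}^2$, and so does $U_\vartheta$. Over $n\le\tau^{-r}$ cycles, each of these quantities changes by $O(n\tau^{s+1})=O(\tau^4)$.

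\emph{Returning to the original variables.} Call a polynomial \emph{flat} if it is even and vanishes on $X$. A flat polynomial is $O(\norm{Q\psi}^2)$, its gradient is $O(\norm{Q\psi})$, and its bracket with any even polynomial is flat.

Every $U_\alpha$ fixes $X$ pointwise, so the components $F_1^{(\ell)}$ with $\ell\ne0$ vanish on $X$. They are also even. Thus $\chi_1$ and $\chi_1\circ U_\vartheta$ are flat, and
\begin{equation}
\Gamma^{\pm1}(\psi)=\psi+O\bigl(\tau\norm{Q\psi}+\tau^2\bigr).
\label{eq:Gamma}
\end{equation}
The first conjugation adds only flat brackets to the odd polynomial $F_2$. Odd functions average to zero, so $\bar F_2$ is flat. The polynomial $\bar F_1-2E\circ\Pi$ is flat as well. Therefore
\begin{equation}
H_\tau(\tilde\psi)=2E(\Pi\tilde\psi)+O\bigl(\norm{Q\tilde\psi}^2+\tau^2\bigr).
\label{eq:Htau}
\end{equation}
Since $Q\psi^0=0$, Eq.~\eqref{eq:Gamma} gives $Q\tilde\psi^0=O(\tau^2)$. Hence $\norm{Q\tilde\psi^{2n}}^2=O(\tau^4)$ for all $n\le\tau^{-r}$, and \eqref{eq:Gamma} gives $\psi^{2n}=\tilde\psi^{2n}+O(\tau^2)$. This proves the bound on $Q\psi^{2n}$. The energy bound follows from \eqref{eq:Htau} and the near-conservation of $H_\tau$.
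\end{proof}

\subsection{Time step for a uniform gas}

A filter also suppresses the resonant instability of the split-step method~\cite{weideman}, so we check that reflection does the same. Linearise about a uniform, undamped gas of density $n_0$ with contact interactions. Write the relative perturbation as $(a+ib)\cos\mathbf k\cdot\mathbf r$, and put $\beta=\tau gn_0>0$. The potential flow is the shear $b\mapsto b-2\beta a$, and a multiplier $e^{-i\theta}$ rotates $(a,b)$. Both have determinant one.

For a retained mode $\theta=\tfrac12\tau k^2$, and one step has half-trace $\cos\theta-\beta\sin\theta$. For $0<\theta<\pi$ this lies in $(-1,1)$ exactly when $\beta<\cot\tfrac12\theta$. Without a cutoff, modes with $\theta$ just below $\pi$ are therefore unstable.

For a discarded mode, a cycle consists of two shears and a rotation by $\vartheta$. Its half-trace is $\cos\vartheta-2\beta\sin\vartheta$, whatever the value of $k$. With $\vartheta=1$ it lies in $(-1,1)$ for $\beta<\tfrac12\cot\tfrac12\approx0.915$. Every non-zero mode is thus linearly stable, on any grid, if
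\[
\tau k_c^2\le\pi\qquad\text{and}\qquad\tau gn_0<0.9 .
\]
The default step and central density of~\cite{condensate}, with $k_c=0.66\,k_{\max}$, give $\tau k_c^2\approx1.9$ and $\tau gn_0\approx0.1$.

\subsection{The thermal model}
\label{sec:thermal}

The simple-growth stochastic projected GPE is
\begin{equation}
d\psi=\bigl[B\psi+\Pi G(\psi)\bigr]dt+d\mathcal W,\qquad G(x)=-(i+\gamma)\bigl(v+g|x|^2\bigr)x .
\label{eq:spgpe}
\end{equation}
Here $A=\tfrac12k^2$, $v=V-\mu$ is static, and $g,\gamma,T>0$. In the orthonormal Fourier basis of $X$, the components of $\mathcal W$ are independent complex Brownian motions with $\E|d\mathcal W_{\mathbf k}|^2=2\gamma T\,dt$. The Gibbs measure $\nu\propto\exp[-(E-\mu\norm\psi^2)/T]$ on $X$ is invariant~\cite{cfield}.

We use \eqref{eq:scheme} with $Z_1=-1$ and $Z_2=0$. Both substeps are the exact flow of $G$,
\[
S(x)=x\exp\Bigl\{-(i+\gamma)\Bigl[v\tau+\frac1{2\gamma}\ln\Bigl(1+g|x|^2\,\frac{1-e^{-2\gamma v\tau}}{v}\Bigr)\Bigr]\Bigr\}.
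\]
Each factor $K$ is replaced by the exact Ornstein--Uhlenbeck half-step on the retained modes,
\[
\psi_{\mathbf k}\mapsto e^{-(i+\gamma)k^2\tau/4}\,\psi_{\mathbf k}+\Bigl[\frac{2T}{k^2}\bigl(1-e^{-\gamma k^2\tau/2}\bigr)\Bigr]^{1/2}\xi_{\mathbf k}.
\]
The $\xi_{\mathbf k}$ are fresh independent complex normal variables with $\E|\xi_{\mathbf k}|^2=1$, and limits are understood at $v=0$ and $k=0$. Adjacent half-steps merge, so one set of random numbers is drawn per step.

\begin{theorem}
\label{thm:thermal}
Let $\phi$ be a smooth function on $X$ whose derivatives of all orders grow at most polynomially. There are $C,m,\tau_0>0$ such that, for $\tau\le\tau_0$ and every $\psi^0=\psi(0)\in X$,
\[
\sup_{n\ge0}\bigl|\E\phi(\psi^{2n})-\E\phi(\psi(2n\tau))\bigr|\le C\tau^2\bigl(1+\norm{\psi^0}^{m}\bigr).
\]
The chain $(\psi^{2n})$ has an invariant probability measure, and every such measure $\nu_\tau$ satisfies $|\nu_\tau(\phi)-\nu(\phi)|\le C\tau^2$.
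\end{theorem}

\begin{proof}
We follow the Kolmogorov-equation approach of Talay and Tubaro~\cite{talay}. The new point is the parity argument in the second part.

\emph{Moments.} Put $a=2\gamma\max(0,\max(-v))$ and $b=2\gamma g/\mathcal A$, where $\mathcal A$ is the area of the box. Along the flow of $G$, the density $\rho$ at each point obeys $\dot\rho\le(a-2\gamma g\rho)\rho$. Hence $\rho(\tau)\le e^{a\tau}\rho(0)/[1+2\gamma g\tau\rho(0)]$. This bound is concave in $\rho(0)$, so Jensen's inequality gives, for small $\tau$,
\[
\norm{S(x)}^2\le\frac{e^{a\tau}\norm x^2}{1+b\tau\norm x^2}\le(1-\tau)\norm x^2+C\tau .
\]
For the last inequality, consider separately $b\norm x^2\ge a+2$ and $b\norm x^2<a+2$. By convexity, $\norm{S(x)}^{2\ell}\le(1-\tau)\norm x^{2\ell}+C_\ell\tau$ for each integer $\ell\ge1$.

The Ornstein--Uhlenbeck generator $\mathcal O$ satisfies $\mathcal O\norm x^{2\ell}\le C_\ell\norm x^{2\ell-2}$. A half-step therefore increases the expectation of $\norm x^{2\ell}$ to at most $(1+\tau/8)\norm x^{2\ell}+C_\ell\tau$. Neither $R$ nor $\Pi$ increases the norm, so for small $\tau$,
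\begin{equation}
\E\bigl[\norm{\psi^{2n+2}}^{2\ell}\,\big|\,\psi^{2n}\bigr]\le(1-\tau)\norm{\psi^{2n}}^{2\ell}+C_\ell\tau .
\label{eq:drift}
\end{equation}
All moments are thus bounded uniformly in $n$ and $\tau$. The chain is Feller, so it has an invariant measure, and \eqref{eq:drift} bounds the moments of every such measure uniformly in $\tau$.

Similarly, the generator $\mathcal L$ of \eqref{eq:spgpe} satisfies
\begin{equation}
\mathcal L\norm x^{2\ell}\le\ell\norm x^{2\ell-2}\bigl(a\norm x^2-b\norm x^4+C_\ell\bigr)\le-\norm x^{2\ell}+C_\ell' .
\label{eq:lyap}
\end{equation}

\emph{The error of one cycle.} Let $\mathcal G_+$ and $\mathcal G_-$ denote differentiation along the vector fields $G$ and $RGR$ on $Y$. Let $u$ be a smooth function on $X$ with polynomially bounded derivatives, extended to $Y$ as the even function $u\circ\Pi$. The Ornstein--Uhlenbeck step commutes with $R$, and $\Pi R=\Pi$. The transition operator of a cycle is therefore
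\[
\mathcal T_\tau u=e^{\tau\mathcal O/2}e^{\tau\mathcal G_+}e^{\tau\mathcal O}e^{\tau\mathcal G_-}e^{\tau\mathcal O/2}u\,\big|_X .
\]
Expand the five factors by Taylor's formula with integral remainder, starting from the right. The remainders are acted on only by semigroups that preserve polynomial bounds, and are never differentiated. This gives
\[
\mathcal T_\tau u=u+\tau\mathcal Su+\tfrac12\tau^2(\mathcal S^2+\mathcal C)u+O(\tau^3),
\]
where
\[
\mathcal S=2\mathcal O+\mathcal G_++\mathcal G_-,\qquad
\mathcal C=[\mathcal G_+,\mathcal G_-]+[\mathcal G_+-\mathcal G_-,\mathcal O].
\]
The remainder is at most $\tau^3$ times a polynomial in $\norm x$, with a constant proportional to the bounds on the first six derivatives of $u$.

Conjugation by $R$ fixes $\mathcal O$ and exchanges $\mathcal G_+$ with $\mathcal G_-$, so it changes the sign of $\mathcal C$. Hence $\mathcal Cu$ is odd, and it vanishes on $X$. Also $G+RGR=2\Pi G$ on $X$, so $\mathcal S$ is tangent to $X$ and restricts there to $2\mathcal L$. Dynkin's formula and \eqref{eq:lyap} give the same expansion for the exact semigroup. With a remainder of the same kind,
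\begin{equation}
\mathcal T_\tau u-e^{2\tau\mathcal L}u=O(\tau^3).
\label{eq:local}
\end{equation}

\emph{Decay of derivatives.} Let $u_t=e^{t\mathcal L}\phi-\nu(\phi)$. We use the following standard result~\cite{meyn,msh}. Suppose that a non-degenerate diffusion with smooth coefficients satisfies $\mathcal L\mathcal V\le-\mathcal V+C$ for a function $\mathcal V\ge1$ that tends to infinity. Then it has a unique invariant measure, and expectations of functions bounded by $\mathcal V$ converge to it with error at most $Ce^{-\lambda t}\mathcal V(x)$, for some $\lambda>0$. By \eqref{eq:lyap}, we obtain $|u_t(x)|\le Ce^{-\lambda t}(1+\norm x)^{m_0}$.

The function $u_t$ solves $\partial_tu=\mathcal Lu$, which has constant non-degenerate diffusion and a cubic drift. Around a point $x$, rescale space by $\delta=(1+\norm x)^{-3}$ and time by $\delta^2$. On the rescaled unit ball, the drift and each of its derivatives are bounded independently of $x$.

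The local parabolic Schauder estimates~\cite[Ch.~IV, \S10]{lsu} bound the derivatives of a solution on a smaller cylinder by its supremum on a larger one. If the cylinder meets $t=0$, the bound also involves derivatives of the initial data. Undoing the scaling costs only powers of $\delta^{-1}$. For every $j$ and all $t\ge0$ we therefore have
\begin{equation}
|\nabla^ju_t(x)|\le C_je^{-\lambda t}(1+\norm x)^{m_j}.
\label{eq:decay}
\end{equation}

\emph{Summation.} The global error telescopes:
\[
\E\phi(\psi^{2n})-\E\phi(\psi(2n\tau))=\sum_{j=0}^{n-1}\E\Bigl[\bigl(\mathcal T_\tau-e^{2\tau\mathcal L}\bigr)u_{2(n-1-j)\tau}\,(\psi^{2j})\Bigr].
\]
By \eqref{eq:drift}, \eqref{eq:local} and \eqref{eq:decay}, the sum is at most
\[
C\tau^3\bigl(1+\norm{\psi^0}^m\bigr)\sum_{j\ge0}e^{-2\lambda j\tau}\le C'\tau^2\bigl(1+\norm{\psi^0}^m\bigr).
\]
Drawing $\psi^0$ from $\nu_\tau$ and letting $n\to\infty$ proves the last claim.
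\end{proof}

\section{Computing with the method}

\paragraph{Where it helps.} The error that reflection removes is proportional to the flux $q$ across the cutoff. It matters for thermal and turbulent states, where the modes at the cutoff are occupied, and it is small for a smooth, well-resolved cloud. The change to an existing code is slight: the Fourier-space step alternates between two tables of multipliers, and reflection needs no iteration or sum over the grid.

\paragraph{Limitations and outlook.} The method has not been implemented or timed here, and the theorems assume exact arithmetic. They concern the projected equations at a fixed grid and cutoff, and we do not claim that the constants are uniform as either grows. The long-time energy bound excludes the LHY terms, although second-order accuracy and exact norm conservation hold for them. The optional polariton noise is not covered by Theorem~\ref{thm:thermal}, because it does not act on the reservoir. A natural next question is whether reflection also helps with the multiplicative noise of the energy-damped stochastic GPE~\cite{rooney}.

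\end{document}
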